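# The conditional classification likelihood selects the number of clusters without a penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudry proved that the penalized conditional classification likelihood selects the optimal number of Gaussian clusters with probability tending to one. His theorem assumes a diverging penalty, a bounded contrast, nonsingular Hessians, compact parameter sets, weights bounded below, and a known bound on the order. We prove almost sure consistency for every nondecreasing $o(n)$ penalty, including zero, with no Hessian condition. In compact models, a second moment replaces boundedness. Under one integrability condition, compactness, the bound on the weights and the bound on the order can all be dropped as well. This condition is automatic for bounded data, where the error probability is exponentially small. Its exponent is sharp: with $L^\beta$, $\beta<1$, in place of $L^1$, any given $o(\sqrt n)$ penalty can fail. The remaining hypothesis, uniqueness of the optimal order, holds for an open dense set of densities on any ball.

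## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. with law $P$ on $\mathbb R^d$, and let $P_n$ be the empirical measure. We write $Qh=\int h\,dQ$. For a Gaussian mixture $f_\theta=\sum_k g_k$, where $g_k=\pi_k\phi_{\omega_k}$, put $\tau_k=g_k/f_\theta$ and

$$
\ell_\theta=\log f_\theta+\sum_k\tau_k\log\tau_k=\frac{\sum_k g_k\log g_k}{\sum_k g_k}. \tag{1}
$$

Then $nP_n\ell_\theta$ is the *conditional classification log-likelihood*. Baudry [1] introduced it to explain the ICL criterion of Biernacki, Celeux and Govaert [2]. The target $K_0$ is the smallest number of components at which $P\ell_\theta$ is maximized. The law $P$ need not be a mixture.

### Previous results

The main theorem of [1] (Theorem 4.2 of the 2012 arXiv version, whose hypotheses we quote) states that maximizing $nP_n\ell_\theta-\mathrm{pen}_n(K)$ gives $\Pr(\hat K\ne K_0)\to0$. It assumes that $P$ has a density and that:

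1. there are finitely many candidate orders, with compact parameter sets and weights bounded away from zero;
2. the contrast is bounded, which forces $P$ to have bounded support, and its gradient has a square-integrable envelope;
3. the Hessian of $P\ell_\theta$ is nonsingular at the maximizers in every model;
4. $0<\mathrm{pen}_n(K)=o_P(n)$, and $\mathrm{pen}_n(K)-\mathrm{pen}_n(K')\to\infty$ for $K>K'$;
5. **(C1)** all global maximizers of $P\ell_\theta$ have the same contrast function $P$-a.e.

Baudry hoped that assumption 3 could be weakened, and he took (C1) as a hypothesis. He expected almost sure consistency to need heavier penalties, as it does for the ordinary likelihood. There, Gassiat and van Handel [5] proved that the minimal order of the penalty is $\log\log n$.

Nguyen and Nguyen [8] point to the Hessian condition as the obstacle to using Baudry's theorem for mixtures. Their own results concern the ordinary likelihood. Nguyen's general theory [7] avoids Hessians, but uses compact parameter sets and penalty gaps much larger than $\sqrt n$.

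The closest penalty-free result concerns a different criterion, the *hard* classification likelihood

$$
\ell_\theta=\log\max_k g_k. \tag{2}
$$

Dumont [4] proved consistency of the order selected by an equivalent entropy criterion. He assumes a compact sample space, a compact parameter set, and component densities bounded above and below. His Remark 2.1 suggests an extension to the Gaussian setting, which violates all three assumptions. The general idea that entropy terms eliminate components also appears in [3, 9].

### What is new

* In Baudry's compact models, assumptions 2 and 3 reduce to a finite second moment, the penalty need not diverge, and convergence is almost sure (Corollary 4).
* Assumption 1 can be removed under a tail condition (Theorem 1). Finiteness of the optimal order is then a conclusion. This theorem also covers (2), and so gives a Gaussian extension of the kind suggested in [4].
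* The contrast (1) identifies the mixture, and the optimal order is generically unique (Theorem 3).
* The exponent in the tail condition is sharp (Theorem 5).

## 2. Setting and results

Fix $a>0$ and let $\Omega=\{(\mu,\Sigma):\mu\in\mathbb R^d,\ \Sigma\succeq aI\}$. Rescaling the data adds a constant to $\ell_\theta$. We may therefore assume $2\pi a\ge1$, so that $\phi_\omega\le1$ for all $\omega\in\Omega$.

A *mixture* $\theta$ is a finite or infinite list of pairs $(\pi_k,\omega_k)$ with $\omega_k\in\Omega$, $\pi_1\ge\pi_2\ge\dots>0$ and $\sum_k\pi_k=1$. Its length is its *order* $K(\theta)$. Lists of equal finite length are compared in the maximum norm. The *truncation* $\theta^{[J]}$ keeps the first $J$ components and renormalizes their weights.

A *model* $\mathcal M$ is a nonempty set of finite mixtures, and $\mathcal M_K$ is the set of its members of order $K$. We consider two kinds.

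**(A) Compact models.** The orders are bounded, and each $\mathcal M_K$ is a compact subset of $(0,1]^K\times\Omega^K$. This is the setting of [1].

**(B) Hereditary models.** Each $\mathcal M_K$ is relatively closed in $(0,1]^K\times\Omega^K$. Deleting some components of a member and renormalizing gives another member.

The set of all finite mixtures is of type (B). So are its diagonal, spherical and common-covariance submodels, with or without bounds on the means or the order.

Assume throughout that $P|x|^2<\infty$. Then $v=\sup_{\mathcal M}P\ell_\theta$ is finite. An *optimum* is a mixture with $P\ell_\theta=v$ that either belongs to $\mathcal M$, or is infinite and has all its truncations in $\mathcal M$. Let $\mathcal K$ be the set of orders of optima, so that $K_0=\min\mathcal K$.

In case (B) we use the following tail condition.

**(T)** For each optimum $\theta^*$ there are an integer $J_0\le K(\theta^*)$, a number $\delta>0$ and a $P$-integrable function $\rho:\mathbb R^d\to[1,\infty)$ such that

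$$
\sup_k\phi_{\omega_k}(x)\le\rho(x)\max_{j\le J_0}g_j(x)\qquad\text{for all }x, \tag{3}
$$

for every $\theta\in\mathcal M$ of order at least $J_0$ whose first $J_0$ pairs are within $\delta$ of those of $\theta^*$.

In case (B), call $\theta\in\mathcal M$ *$Q$-admissible* if $Q\ell_{\theta^{[J]}}\le Q\ell_\theta$ for all $J<K(\theta)$. In case (A), every member of $\mathcal M$ is called $Q$-admissible.

**Theorem 1.** *Let $\ell$ be given by (1) or (2). Assume (A), or assume (B) and (T).*

*(a) Optima exist and all have finite order. The set $\mathcal K$ is finite, and the optima of each order form a compact set.*

*(b) For every $\varepsilon>0$ there is $\eta>0$ such that, almost surely, for all large $n$, every $P_n$-admissible $\theta$ with $P_n\ell_\theta\ge v-\eta$ lies within $\varepsilon$ of an optimum of the same order.*

*(c) Let $\mathrm{pen}_n(K)\ge0$ be nondecreasing in $K$, with $\mathrm{pen}_n(K)/n\to0$ a.s. for each $K$. Then $nP_n\ell_\theta-\mathrm{pen}_n(K(\theta))$ attains its maximum on $\mathcal M$. Almost surely, for all large $n$, the order $\hat K_n$ of every maximizer belongs to $\mathcal K$. In particular, if the optimal order is unique, then*

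$$
\hat K_n=K_0\quad\text{for all large }n,\text{ almost surely.}
$$

*(d) If moreover $P$ has bounded support and the penalty is deterministic, then $\Pr(\hat K_n\notin\mathcal K)\le Ce^{-cn}$ for some $C,c>0$.*

Part (c) includes the zero penalty, AIC-type penalties, and the BIC-type penalty of Baudry's $L_{cc}$-ICL criterion. By (b), exact maximization is unnecessary. In case (B), one may take any $o(n)$-approximate maximizer and keep the best of its truncations, itself included. The result is admissible.

**Proposition 2.** *Condition (T) holds in each of these cases.*

1. *The model is arbitrary, and $Pe^{c|x|^2}<\infty$ for some $c>1/(2a)$. This includes every $P$ with bounded support. Here $\rho$ can be taken bounded on bounded sets.*
2. *The means satisfy $|\mu_k|\le M$, the components of each mixture share a covariance matrix, and $Pe^{2M|x|/a}<\infty$. This includes every finite Gaussian mixture $P$.*
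3. *The means are bounded, all $\Sigma_k\preceq bI$, and $P$ is a finite Gaussian mixture with covariances $S_i$. Moreover, for each $i$, every optimum has a component with $(\Sigma_j^*)^{-1}\prec S_i^{-1}+b^{-1}I$.*

*Proof.* In case 1, take $J_0=1$. Near $\theta^*$ we have $g_1(x)\ge C^{-1}e^{-c|x|^2}$, so $\rho=Ce^{c|x|^2}$ works.

In case 2, take $J_0=1$ and use $\phi_{\omega_k}/\phi_{\omega_1}\le\exp(2M(|x|+M)/a)$.

In case 3, choose such an index $j(i)$ for each $i$, and let $J_0=\max_i j(i)$. Given $\gamma>0$, for small $\delta$ we have

$$
\phi_{\omega_k}(x)/g_j(x)\le\rho_j(x):=C\exp\Big(\gamma|x|^2+\tfrac12x^\top\big((\Sigma_j^*)^{-1}-b^{-1}I\big)x\Big),\qquad j\le J_0 .
$$

For small $\gamma$, the function $\rho_{j(i)}$ is integrable under the $i$th component of $P$. Take $\rho=1+\min_{j\le J_0}\rho_j$. ∎

The remaining results concern the contrast (1).

**Theorem 3.**

*(a) Let $\theta,\theta'$ be finite mixtures, and let the components $\omega_k$ of $\theta$ be distinct. If $\ell_\theta=\ell_{\theta'}$ on a set of positive Lebesgue measure, then $\theta'=\theta$ up to relabelling.*

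*(b) Let $\mathcal M$ be of type (B) and closed under merging identical components. Let $\mathcal D$ be the set of probability densities on a fixed ball, with the $L^1$ metric. The laws with a unique optimal order form an open dense subset of $\mathcal D$.*

For example, maximize $P_n\ell_\theta$ with no penalty over all finite Gaussian mixtures with $\Sigma_k\succeq aI$. For an open dense set of densities on the ball, this selects $K_0$ with probability at least $1-Ce^{-cn}$.

**Corollary 4 (Baudry's setting).** *Assume (A) and (C1). Let $P$ have a density and a finite second moment, and let some optimum $\theta^*$ have distinct components. Let $\hat\theta_K\in\mathcal M_K$ be estimators with $P_n\ell_{\hat\theta_{K_0}}\ge P_n\ell_{\theta^*}-o(1)$. Let $\hat K$ maximize $nP_n\ell_{\hat\theta_K}-\mathrm{pen}_n(K)$, where $0\le\mathrm{pen}_n(K)=o(n)$.*

*If the two $o(\cdot)$ conditions hold almost surely, then $\hat K=K_0$ eventually, almost surely. If they hold in probability, then $\Pr(\hat K\ne K_0)\to0$.*

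The only case of Baudry's theorem not covered is the degenerate one in which every optimum lists some Gaussian twice. This cannot occur if the model allows identical components to be merged, because merging strictly increases (1).

**Theorem 5 (sharpness).** *Let $d=1$, and let $\mathcal M$ consist of the mixtures of at most two laws $N(\mu,1)$ with $|\mu|\le1$.*

*(a) Suppose that $N(0,1)$ is the only optimum and that $Pe^{c|x|}<\infty$ for some $c>1$. Then the zero penalty is strongly consistent.*

*(b) Let $0\le c_n=o(\sqrt n)$ be deterministic, and let $\mathrm{pen}_n(2)-\mathrm{pen}_n(1)=c_n$. There is a law $P$ with a density such that $N(0,1)$ is the only optimum, $Pe^{c|x|}<\infty$ for every $c<1$, and*

$$
\limsup_n\Pr(\hat K_n=2)\ge\tfrac13 .
$$

*For each $\beta\in(0,1)$, this law satisfies (T) with $P\rho^\beta<\infty$ in place of $P\rho<\infty$.*

Thus even $L_{cc}$-ICL can be inconsistent when small weights are allowed and (T) is dropped.

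## 3. A truncation inequality

For a summable nonnegative family $g=(g_k)$ with entries at most 1, let $B(g)$ be the right side of (1) or (2). We set $0\log0=0$ and $B(0)=-\infty$. Both versions satisfy

$$
B(cg)=B(g)+\log c,\qquad B(g)\le\log\max_kg_k,\qquad B(g_1,\dots,g_J)\ge\log\frac{g_1+\dots+g_J}{J}. \tag{4}
$$

For (1), the last inequality says that an entropy on $J$ points is at most $\log J$. Also, the value of $B$ on the union of two families is at most the larger of their two values.

Define

$$
W_\lambda(z)=\frac{\log^+(\lambda z)}{\max(1,z)},\qquad\psi(z)=\min(1,2z^{-3/2}).
$$

From $\log^+(\lambda z)\le\log^+\lambda+\log^+z$ and $\log^+y\le\min(y,2\sqrt y)$ we get

$$
W_\lambda(z)\le(1+\log^+\lambda)\,\mathbf 1\{\lambda z>1\}, \tag{5}
$$

$$
W_\lambda(z)\le\lambda z\,\psi(z)\qquad\text{if }\lambda\ge1. \tag{6}
$$

**Lemma 6.** *Let $\theta$ be a finite or infinite mixture, and let $1\le J<K(\theta)$. Put $m=\sum_{k>J}\pi_k$ and $\lambda=J\pi_{J+1}/m$, so that $\lambda\le J$. Suppose that $\phi_{\omega_k}(x)\le r\max_{j\le J}g_j(x)$ for all $k>J$. Then*

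$$
\ell_{\theta^{[J]}}(x)-\ell_\theta(x)\ge m\,\big[1-rW_\lambda(mr)\big].
$$

*Proof.* Let $B_{\le}=B((g_j)_{j\le J})$ and $B_{>}=B((g_k)_{k>J})$. By (4),

$$
\ell_{\theta^{[J]}}=B_\le-\log(1-m)\ge B_\le+m .
$$

It therefore suffices to prove

$$
\ell_\theta-B_\le\le\min(1,mr)\log^+(J\pi_{J+1}r), \tag{7}
$$

since the right side equals $mrW_\lambda(mr)$.

For (1), put $F=\sum_{j\le J}g_j$, $G=\sum_{k>J}g_k$ and $t=G/(F+G)$. Then $\ell_\theta-B_\le=t(B_>-B_\le)$. Since $G\le mrF$, we have $t\le\min(1,mr)$. By (4), $B_>\le\log(\pi_{J+1}rF)$ and $B_\le\ge\log(F/J)$. This gives (7).

For (2), we have $\ell_\theta-B_\le\le\log^+(\pi_{J+1}r)$. This bound vanishes unless $mr>1$, so (7) holds again. ∎

The gain from renormalizing is linear in the deleted mass $m$. For fixed $J$, (5) shows that the possible loss has expectation $o(m)$ when $r$ is integrable. This is why no penalty is needed.

## 4. Optima exist and are finite

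We compactify the parameter space in the manner of Wald [10] and Kiefer and Wolfowitz [6]. An extra argument is needed because neither the order nor the entropy is bounded.

Let $\Omega\cup\{\infty\}$ be the one-point compactification of $\Omega$, and put $\phi_\infty=0$. For each $x$, the map $\omega\mapsto\phi_\omega(x)$ is continuous on it. Indeed, $\|\Sigma\|\to\infty$ forces $\det\Sigma\to\infty$, and $\phi_\omega(x)\to0$ when $|\mu|\to\infty$ with $\Sigma$ bounded.

Let $\mathbb T$ be the set of sequences $(\pi_k,\omega_k)_{k\ge1}$ in $[0,1]\times(\Omega\cup\{\infty\})$ with nonincreasing weights and $\sum_k\pi_k\le1$. It is compact and metrizable in the product topology. Embed finite mixtures by padding with $(0,\infty)$, and let $\overline{\mathcal M}$ be the closure of $\mathcal M$. On $\mathbb T$ define

$$
\ell_\theta=B((g_k)_{k\ge1}),\qquad B_J=B(g_1,\dots,g_J),\qquad u_J=\max(B_J,-\log J).
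$$

The function $u_J(\theta,x)$ takes values in $[-\log J,0]$. It is continuous in each variable, because $B$ is continuous away from $0$ and $u_J=-\log J$ when $\max_{j\le J}g_j<1/J$.

Since $g_{J+1}\le1/(J+1)$, we have $B_{J+1}\le\max(B_J,\log g_{J+1})\le u_J$. Also $B_J\to\ell_\theta$ pointwise. Hence

$$
u_J\downarrow\ell_\theta . \tag{8}
$$

It follows that $P\ell_\theta=\inf_JPu_J(\theta,\cdot)$ is upper semicontinuous on $\mathbb T$. Its set $Z$ of maximizers over $\overline{\mathcal M}$ is therefore nonempty and compact.

**Lemma 7.** *Under (A) or (B), the maximum over $\overline{\mathcal M}$ equals $v$. Every point of $Z$, with its zero-weight entries removed, is an optimum. Every optimum lies in $Z$.*

*Proof.* Under (A), $\overline{\mathcal M}=\mathcal M$ and there is nothing to prove.

Assume (B), and let $\theta\in Z$. Then $P\ell_\theta\ge v>-\infty$, so the set $I=\{k:\pi_k>0,\ \omega_k\ne\infty\}$ is nonempty. Put $i=\min I$ and $p=\sum_{k\in I}\pi_k$.

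For $J\ge i$, let $p_J$ be the total weight of the indices in $I\cap[1,J]$, and let $\theta_J$ be the renormalized mixture on these indices. Approximate $\theta$ by members of $\mathcal M$ and restrict them to the same indices. Heredity and closedness give $\theta_J\in\mathcal M$. By (4), $\ell_{\theta_J}=B_J-\log p_J$.

We claim that

$$
\ell_\theta+\log g_i\le B_J\le0 .
$$

Where $\ell_\theta>-\log J$, (8) gives $B_J\ge\ell_\theta$. Elsewhere, (4) gives $B_J\ge\log g_i-\log J\ge\log g_i+\ell_\theta$. This proves the claim.

The lower bound is integrable, so dominated convergence yields

$$
v\ge\lim_JP\ell_{\theta_J}=P\ell_\theta-\log p\ge v-\log p .
$$

Thus $p=1$ and $P\ell_\theta=v$. The $\theta_J$ are then the truncations of $\theta$, so $\theta$ is an optimum.

Conversely, an optimum belongs to $\mathcal M$ or is the limit of its truncations. It therefore lies in $Z$. ∎

**Lemma 8.** *Under (B) and (T), every optimum has finite order.*

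*Proof.* Suppose that $\theta$ is an infinite optimum. Applying (T) to its truncations and passing to the limit shows that (3) holds for $\theta$ itself.

Put $m_J=\sum_{k>J}\pi_k$ and $\lambda_J=J\pi_{J+1}/m_J$. Since $P\ell_{\theta^{[J]}}\le v=P\ell_\theta$, Lemma 6 gives

$$
1\le P\big[\rho\,W_{\lambda_J}(m_J\rho)\big]\qquad(J\ge J_0). \tag{9}
$$

The weights are nonincreasing and summable, so $J\pi_{J+1}\to0$. If $\lambda_J\le1$, then (5) bounds the right side of (9) by $P[\rho\,\mathbf 1\{J\pi_{J+1}\rho>1\}]$. This tends to zero. Hence $\lambda_J>1$ for all $J$ beyond some $J_1\ge J_0$.

Fix $r>0$ and put $z_J=m_Jr$. By (6) and the monotonicity of $\psi$, for $J\ge J_1$,

$$
\frac{W_{\lambda_J}(z_J)}{J}\le\pi_{J+1}r\,\psi(z_J)=(z_J-z_{J+1})\psi(z_J)\le\int_{z_{J+1}}^{z_J}\psi .
$$

The sum of these terms is at most $\int_0^\infty\psi\le5$, whatever the value of $r$. Divide (9) by $J$ and sum over $J\ge J_1$. This gives

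$$
\sum_{J\ge J_1}\frac1J\le5P\rho<\infty,
$$

a contradiction. ∎

## 5. Proof of Theorem 1

The next lemma reduces the theorem to finitely many sample averages.

**Lemma 9.** *Assume the hypotheses of Theorem 1, and let $\varepsilon>0$. There are $\eta>0$, finitely many optima $\theta_1^*,\dots,\theta_N^*$, and a finite set $\mathcal H$ of $P$-integrable functions with the following property.*

*Let $Q$ be a law with a finite second moment such that $Qh\le Ph+\eta$ for all $h\in\mathcal H$. Then every $Q$-admissible $\theta$ with $Q\ell_\theta\ge v-\eta$ has the same order as some $\theta_i^*$ and lies within $\varepsilon$ of it.*

*If $P$ has bounded support, the functions in $\mathcal H$ can be taken bounded on bounded sets.*

*Proof. Near the optima.* Let $z\in Z$, and let $\theta^*$ be the corresponding optimum. Its order $J$ is finite, by (A) or by Lemma 8. For $0<\delta<\varepsilon$, let $V_z$ be the set of $\theta\in\mathbb T$ such that

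* the first $J$ pairs are at distance less than $\delta$ from those of $\theta^*$;
* $\pi_J>0$ and $\pi_1+\dots+\pi_J>1-\delta$.

This is an open neighbourhood of $z$.

Under (A), choose $\delta$ smaller than every weight in the model. Then every member of $\mathcal M\cap V_z$ has order $J$. Put $h_z=0$.

Under (B), choose $\delta$ so small that (T) applies and that

$$
h_z=(1+\log J)\,\rho\,\mathbf 1\{\rho>1/(J\delta)\}
$$

satisfies $Ph_z\le1/4$. Suppose that $\theta\in\mathcal M\cap V_z$ has order greater than $J$. Its mass $m$ beyond index $J$ lies in $(0,\delta)$. Lemma 6 and (5) give

$$
\ell_{\theta^{[J]}}-\ell_\theta\ge m(1-h_z).
$$

So $\theta$ is not $Q$-admissible when $Qh_z\le1/2$. In both cases we have shown:

$$
\text{if }Qh_z\le\tfrac12,\text{ every $Q$-admissible member of }V_z\text{ has order }J. \tag{10}
$$

Cover $Z$ by finitely many sets $V_{z_1},\dots,V_{z_N}$, and let $\theta_i^*$ be the optimum corresponding to $z_i$.

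*Away from the optima.* The set $\mathcal C=\overline{\mathcal M}\setminus\bigcup_iV_{z_i}$ is compact, and $P\ell_\theta<v$ on it. For $\theta\in\mathcal C$, use (8) to choose $J$ with $Pu_J(\theta,\cdot)<v$. By bounded convergence, $\theta$ has an open neighbourhood $U$ such that

$$
b=\sup_{\theta'\in U}u_J(\theta',\cdot)
$$

satisfies $Pb<v$. The function $b$ is bounded, and it is measurable because it is lower semicontinuous. By (8), it dominates $\ell_{\theta'}$ for all $\theta'\in U$.

A finite subcover gives bounded functions $b_1,\dots,b_L$ and a number $\eta\in(0,1/4]$ such that $Pb_l\le v-3\eta$ for all $l$, and each $\theta\in\mathcal C$ satisfies $\ell_\theta\le b_l$ for some $l$.

*Conclusion.* Let $\mathcal H$ consist of the $h_{z_i}$ and the $b_l$. For $Q$ as in the statement, $Q\ell_\theta\le v-2\eta$ on $\mathcal C$. Any $\theta\in\mathcal M$ with $Q\ell_\theta\ge v-\eta$ therefore lies in some $V_{z_i}$, and (10) applies. The last assertion follows from Proposition 2(1). ∎

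**Proof of (a).** Existence and finite order follow from Lemmas 7 and 8. Optima are $P$-admissible, so Lemma 9 with $Q=P$ shows that $\mathcal K$ is finite.

Any sequence of optima has a subsequence converging in $\mathbb T$ to some $z\in Z$. By (10) with $Q=P$, its terms eventually have the order of the optimum corresponding to $z$. They converge to that optimum, which proves compactness.

**Proof of (b).** By the strong law, almost surely $P_nh\le Ph+\eta$ for all $h\in\mathcal H$ and all large $n$. Apply Lemma 9 with $Q=P_n$.

**Proof of (c).** Under (A), the maximum exists by compactness.

Under (B), the law $P_n$ has bounded support, so it satisfies (T). Apply (a) with $P_n$ in place of $P$. The function $P_n\ell_\theta$ attains its maximum on $\mathcal M$, at some order $K'$. It also attains its maximum $v_{n,K}$ on each hereditary model $\{\theta\in\mathcal M:K(\theta)\le K\}$. Since the penalty is nondecreasing, the penalized supremum equals $\max_{K\le K'}(nv_{n,K}-\mathrm{pen}_n(K))$ and is attained.

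Every penalized maximizer $\hat\theta$ is $P_n$-admissible: in case (B), truncation stays in the model and cannot increase the penalty. For a fixed optimum $\theta^*$,

$$
P_n\ell_{\hat\theta}\ge P_n\ell_{\theta^*}-\mathrm{pen}_n(K(\theta^*))/n. \tag{11}
$$

The right side tends to $v$ almost surely, so (b) applies.

**Proof of (d).** For large $n$, the penalty term in (11) is at most $\eta/2$. By Lemma 9, an error then requires either $P_n\ell_{\theta^*}<v-\eta/2$, or $P_nh>Ph+\eta$ for some $h\in\mathcal H$. These finitely many functions are bounded on the support of $P$. Hoeffding's inequality and a union bound finish the proof. ∎

## 6. Identifiability and generic uniqueness

**Proof of Theorem 3(a).** Let $E$ be the space of polynomials on $\mathbb R^d$ of degree at most two with zero constant term. We use the classical fact that the functions $e^s$, $s\in E$, are linearly independent over the polynomials.

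To see this, consider a finite sum $\sum_sc_se^s$ with nonzero polynomial coefficients. Choose $x$ such that the numbers $s(x)$ are distinct and all $c_s(x)\ne0$. The polynomials $t\mapsto s(tx)$ are distinct and vanish at $0$. So one term of the sum dominates along $tx$ as $t\to+\infty$, and the sum is not identically zero.

Write the weighted components of $\theta$ as $\alpha_ke^{q_k}$ and those of $\theta'$ as $\beta_je^{r_j}$, with $\alpha_k,\beta_j>0$ and $q_k,r_j\in E$. Both contrasts are real analytic, so they agree everywhere. Clearing denominators in (1) gives

$$
\sum_{k,j}\alpha_k\beta_j\big(q_k-r_j+\log(\alpha_k/\beta_j)\big)e^{q_k+r_j}=0 .
$$

The coefficient of each $e^s$ vanishes. Removing its constant term, we obtain

$$
\sum_{(k,j):\,q_k+r_j=s}\alpha_k\beta_j(q_k-r_j)=0\qquad\text{for every }s\in E. \tag{12}
$$

Fix $x$, and put $F(t)=\sum_k\alpha_ke^{tq_k(x)}$ and $G(t)=\sum_j\beta_je^{tr_j(x)}$. By (12), $F'G-FG'=0$. Therefore

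$$
\frac{f_\theta(x)}{f_{\theta'}(x)}=\frac{F(1)}{G(1)}=\frac{F(0)}{G(0)}=\frac{\sum_k\alpha_k}{\sum_j\beta_j}.
$$

This ratio does not depend on $x$. Both functions are probability densities, so $f_\theta=f_{\theta'}$.

By linear independence again, $\theta'$ arises from $\theta$ by splitting each component $k$ into identical copies, in some proportions $w^{(k)}$. With $H$ denoting Shannon entropy, (1) gives

$$
\ell_\theta-\ell_{\theta'}=\sum_k\tau_kH(w^{(k)}).
$$

The left side is zero and every $\tau_k$ is positive. Hence no component is split. ∎

The last formula also shows that merging identical components strictly increases (1).

**Proof of Corollary 4.** By (C1), every optimum has the same contrast as $\theta^*$, $P$-a.e. Since $P$ has a density, Theorem 3(a) gives $\mathcal K=\{K_0\}$. By the definition of $\hat K$,

$$
P_n\ell_{\hat\theta_{\hat K}}\ge P_n\ell_{\hat\theta_{K_0}}-\mathrm{pen}_n(K_0)/n\ge v-o(1),
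$$

almost surely or in probability, respectively. Apply Theorem 1(b). ∎

**Proof of Theorem 3(b).** Every law in $\mathcal D$ satisfies (T). We first note a stability property.

(∗) *If $Q_i\to P$ in $\mathcal D$ and $\theta_i$ is an optimum for $Q_i$, then a subsequence has constant order and converges to an optimum for $P$ of that order.*

Indeed, $\theta_i$ is finite and $Q_i$-admissible. For a fixed optimum $\theta^*$ of $P$, we have $Q_i\ell_{\theta_i}\ge Q_i\ell_{\theta^*}\to v$. The functions of Lemma 9 are bounded on the ball, so $Q_ih\to Ph$ for each of them. Lemma 9 for every $\varepsilon$, together with the compactness in Theorem 1(a), gives (∗). Along the subsequence, the contrasts converge uniformly on the ball.

Openness follows at once from (∗).

For density we use the familiar farthest-point argument from convex geometry. Fix $P\in\mathcal D$. By compactness, choose an optimum $\theta^\circ$ that maximizes $P(\ell_\theta-v)^2$ among all optima. Its components are distinct, since merging would otherwise improve it.

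Put $h=\ell_{\theta^\circ}-v$. This function is bounded on the ball and $Ph=0$. So $Q_s=(1+sh)P$ belongs to $\mathcal D$ for small $s>0$, and $Q_s\to P$ as $s\to0$.

Let $\theta_s$ be any optimum for $Q_s$. From $Q_s\ell_{\theta_s}\ge Q_s\ell_{\theta^\circ}$ and $P\ell_{\theta_s}\le v$ we get

$$
P[h(\ell_{\theta_s}-v)]\ge Ph^2 .
$$

Let $\theta$ be a limit given by (∗) along any sequence $s\to0$. Then $P[h(\ell_\theta-v)]\ge Ph^2$. The choice of $\theta^\circ$ gives $P(\ell_\theta-v)^2\le Ph^2$. Expanding the square,

$$
P(\ell_\theta-\ell_{\theta^\circ})^2\le0 .
$$

By part (a), $K(\theta)=K(\theta^\circ)$. Hence, for all small $s>0$, every optimum for $Q_s$ has order $K(\theta^\circ)$. ∎

## 7. Proof of Theorem 5

In this model $\pi_1\ge1/2$. If $|\mu_1|\le\delta$, then (3) holds with $J_0=1$ and

$$
\rho(x)=2e^{(1+\delta)|x|+1}. \tag{13}
$$

Taking $\delta$ small and applying Theorem 1 proves (a). It also shows that the last sentence of (b) follows from the rest of (b).

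To prove (b), we construct a law that is extremely close to a tie between orders 1 and 2 at infinitely many scales.

Put $D_\theta=\ell_\theta-\log\phi_{(0,1)}$. Then $|D_\theta(x)|\le|x|+2\le2e^{|x|/2}$. For the single component $N(\mu,1)$ we have $D_\theta=\mu x-\mu^2/2$, whose mean under a symmetric law is $-\mu^2/2$.

Call a law $Q$ *good* if it is symmetric, has a density and all exponential moments, and satisfies $QD_\theta<0$ for every $\theta$ of order 2. The law $Q=N(0,1)$ is good, because $Q\ell_\theta<Q\log f_\theta\le Q\log\phi_{(0,1)}$ for such $\theta$.

With $\bar X_n$ denoting the sample mean, define

$$
E_n=\Big\{\sup_{K(\theta)=2}nP_nD_\theta>c_n+n\bar X_n^2/2\Big\}.
$$

Mixtures of order 1 satisfy $nP_nD_\theta\le n\bar X_n^2/2$. So $\hat K_n=2$ on $E_n$.

**Lemma 10.** *Let $Q$ be good, and let $c\in(0,1)$, $\gamma>0$ and $N\ge1$. There are a good law $Q'$ and an integer $n\ge N$ such that*

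$$
\int e^{c|x|}\,d|Q'-Q|\le\gamma,\qquad Q'^{\otimes n}(E_n)>0.4 .
$$

*Proof.* For large $y$, let $\nu_y$ be uniform on $[-y-1,-y]\cup[y,y+1]$, and put $Q_s=(1-s)Q+s\nu_y$.

*Step 1: a small perturbation favours order 2.* Let $\theta_y=(1-w)N(0,1)+wN(1,1)$, where $w/(1-w)=e^{5/2-y}$. With $u=e^{x-y+2}$,

$$
D_{\theta_y}(x)=\log(1-w)+\frac{u\log u}{1+u}.
$$

The last term is at least $-e^{x-y+2}(y+|x|)$ everywhere, and at least 1 on $[y,y+1]$. So there is $C=C(Q)>0$ such that, for large $y$,

$$
QD_{\theta_y}\ge-Cye^{-y},\qquad\nu_yD_{\theta_y}\ge\tfrac13 .
$$

Put $s_y=4Cye^{-y}$. Then $Q_{s_y}D_{\theta_y}>0$. For $0\le s\le s_y$,

$$
\int e^{c|x|}\,d|Q_s-Q|\le s_y\big(Qe^{c|x|}+e^{c(y+1)}\big).
$$

This bound tends to zero as $y\to\infty$, because $c<1$. Fix $y$ so that it is at most $\gamma$ and $s_y<1$.

*Step 2: the first tie.* Apply Lemma 6 with $J=1$, using (13) with $\delta=1$. For every $\theta$ of order 2,

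$$
D_{\theta^{[1]}}-D_\theta\ge\pi_2\big(1-\rho\,\mathbf 1\{\rho>1/\pi_2\}\big).
$$

The function $\rho$ is integrable under both $Q$ and $\nu_y$. Hence there is $w_0\in(0,w]$ such that $Q_sD_\theta<Q_sD_{\theta^{[1]}}\le0$ whenever $0<\pi_2<w_0$ and $s\in[0,1]$.

The mixtures with $\pi_2\ge w_0$ form a compact set. So $\Psi(s)=\max_{\pi_2\ge w_0}Q_sD_\theta$ is continuous, and $\Psi(0)<0<\Psi(s_y)$. Let $s^*$ be its first zero, and let $\theta^\dagger$ attain the maximum there. Then $Q_s$ is good for all $s<s^*$.

*Step 3: fluctuations at the tie.* Under $Q_{s^*}$, the function $D_{\theta^\dagger}$ has mean zero and finite variance. Its variance is positive. Otherwise it would vanish $Q$-a.e., contradicting $QD_{\theta^\dagger}<0$.

Since $c_n+n\bar X_n^2/2=o_P(\sqrt n)$, the central limit theorem gives $\liminf_nQ_{s^*}^{\otimes n}(E_n)\ge1/2$. Fix $n\ge N$ for which this probability exceeds $0.4$. The map $s\mapsto Q_s^{\otimes n}(E_n)$ is continuous, so we may take $Q'=Q_s$ with $s$ slightly below $s^*$. ∎

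Start from $R_0=N(0,1)$, $n_0=0$ and $\gamma_1=1$. At step $j\ge1$, apply Lemma 10 to $R_{j-1}$ with $c=j/(j+1)$, $\gamma=\gamma_j$ and $N=n_{j-1}+1$. This gives a good law $R_j$ and an integer $n_j$. Put

$$
\kappa_j=-\max_{\pi_2\ge1/(j+1)}R_jD_\theta>0,\qquad
\gamma_{j+1}=\min\Big(\frac{\gamma_j}2,\ \frac1{100\,n_j},\ \frac{\kappa_j}8\Big).
$$

For every $c<1$, the densities of the $R_j$ form a Cauchy sequence in $L^1(e^{c|x|}dx)$. Their limit is a symmetric law $P$ with a density, and $Pe^{c|x|}<\infty$ for all $c<1$. Moreover,

$$
\int e^{|x|/2}\,d|P-R_j|\le2\gamma_{j+1}.
$$

If $\pi_2\ge1/(j+1)$, then $PD_\theta\le-\kappa_j+4\gamma_{j+1}<0$. Since $j$ is arbitrary, $N(0,1)$ is the only optimum for $P$. Finally,

$$
P^{\otimes n_j}(E_{n_j})\ge0.4-2n_j\gamma_{j+1}\ge0.38>\tfrac13\qquad\text{for every }j.
$$

This proves Theorem 5. ∎

## 8. Scope

When several orders tie exactly, Theorem 1 places $\hat K_n$ among them but does not single out the smallest. The constants in the exponential bound depend on $P$, the model and the penalty, and are not explicit. Like the theorem of [1], our results concern maximizers of the clustering criterion itself. They do not cover the original ICL, which evaluates that criterion at the ordinary maximum likelihood estimator.
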